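\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\bg}{\bar g}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}

\begin{document}

\title[Cocompact inverse curvature flow]
{Inverse Hessian Curvature Flow of Cocompact Hypersurfaces: A Short Proof}
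\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Yin on the long-time existence and convergence of the cocompact inverse $\sigma_k$ curvature flow in Minkowski space. The curvature estimate comes from a scalar inequality attached to Killing fields, and the convergence from a comparison with the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n,1}$ denote Minkowski space, with the product $\ip XY=\sum_{i=1}^n x_iy_i-x_{n+1}y_{n+1}$, and put
\[
\Hn(r)=\{X\mid \ip XX=-r^2,\ x_{n+1}>0\},\qquad \Hn=\Hn(1).
\]
All hypersurfaces below are smooth and connected. The future unit normal $\nu$ of a spacelike hypersurface takes values in $\Hn$. The eigenvalues $\kappa_1,\dots,\kappa_n$ of $d\nu$ are the principal curvatures, and \emph{strictly convex} means that they are positive. We write $s_k=\sigma_k/\binom nk$, where $\sigma_k$ is the $k$-th elementary symmetric polynomial.

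\begin{definition}[inverse $\sigma_k$ curvature flow]
Fix $1\le k\le n$. A smooth family $X:M\times[0,T)\to\R^{n,1}$ of spacelike hypersurfaces $M_t$ moves by the inverse $\sigma_k$ curvature flow if
\begin{equation}\label{eq:ICF}
\partial_tX=-\frac{\nu}{F},\qquad F=s_k(\kappa)^{1/k}>0.
\end{equation}
\end{definition}

The Euclidean theory goes back to Gerhardt \cite{Ger} and Urbas \cite{Ur}, who showed that star-shaped solutions become round after rescaling. Guan--Li \cite{GL} derived quermassintegral inequalities from their result. In Minkowski space, Andrews--Chen--Fang--McCoy \cite{ACFM} treated expanding flows of cocompact convex hypersurfaces. The flow \eqref{eq:ICF} was studied by Li--Wang--Yin, in \cite{LWY} for cocompact hypersurfaces and in \cite{LWY2} for entire ones with prescribed data at infinity. Our setting is that of \cite{ACFM,LWY}.

\begin{definition}[standard cocompact]
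A spacelike hypersurface $M$ is standard cocompact if some discrete group $G$ of linear, future preserving Lorentz transformations acts on $M$ freely, properly discontinuously and with compact quotient. A solution of \eqref{eq:ICF} starting from $M$ is understood to be a flow of this quotient, that is, $X(\gamma p,t)=\gamma X(p,t)$ for $\gamma\in G$.
\end{definition}

The model solution is $M_t=\Hn(re^{-t})$. The main theorem of \cite{LWY} says that it describes the general behavior.

\begin{theorem}[Li--Wang--Yin]\label{thm:main}
Let $1\le k\le n$, and let $M_0$ be spacelike, strictly convex and standard cocompact. Then \eqref{eq:ICF} has a unique solution starting from $M_0$, defined for all $t\ge0$. The rescaled hypersurfaces $\tilde M_t=e^tM_t$ converge in $C^\infty$ to $\Hn(r_\infty)$ for some $r_\infty>0$. Moreover,
\begin{equation}\label{eq:volume}
\Vol(\Hn(r_\infty)/G)\le \Vol(M_0/G),
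\end{equation}
and equality holds if $k=1$.
\end{theorem}

As in \cite{LWY}, convergence refers to the support functions on $\Hn/G$. It is in fact exponentially fast, and the maps $e^tX(\cdot,t)$ converge too (Remark \ref{rem:rate}).

The only earlier proof that we know is the one in \cite{LWY}. It has two substantial steps, and we replace both.

The first is the upper bound for the principal radii. In \cite{LWY} it requires the evolution equation of the tensor $\tau$ of radii, a parabolic version of the eigenvalue lemma of Brendle--Choi--Daskalopoulos \cite{BCD}, an analysis of third order terms through the Hessian of the speed, and an algebraic lemma proved by compactness. We observe instead that \emph{$\tau(K,K)$ is a subsolution of the linearized equation for every Killing field $K$ of $\Hn$}. This is seen by composing the support function with a linear map. One choice of $K$ then gives the bound, with explicit constants. We need no commutation formula, no derivative of an eigenvalue and no formula for the Hessian of the speed.

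The second step is the convergence. In \cite{LWY} it passes through a limit of time translates, the strong maximum principle and a rigidity theorem for self-shrinkers. Here we note that the rescaled support function is a bounded supersolution of a heat equation, and integrate by parts once. Self-shrinkers play no role.

\begin{remark}
The Gauss map parameterization is taken from \cite{ACFM}. The three elementary bounds of Proposition \ref{prop:basic}, the volume computation, and the plan of maximizing $u^\alpha\lambda_1$ with $\alpha$ large are from \cite{LWY}; here $u$ is the support function and $\lambda_1$ the largest radius. We prove all of these again, and quote only classical facts on symmetric functions and parabolic equations, which \cite{LWY} uses as well. The closest precedent that we know for Lemma \ref{lem:killing} is the work of Ivochkina--Trudinger--Wang \cite{ITW}, who differentiate Euclidean Hessian equations twice along infinitesimal isometries. The time-independent case of inequality \eqref{eq:heat} is used in \cite[Section 3]{LWY2} to build a barrier.
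\end{remark}

For completeness we also include the application given in \cite{LWY}. Reversed Alexandrov--Fenchel inequalities for such hypersurfaces were obtained earlier, without a flow, by Fillastre \cite{Fil}.

\begin{corollary}\label{cor:quermass}
If $M_0$ is as in Theorem \ref{thm:main} and $1\le k\le n-1$, then
\[
\int_{M_0/G}s_k(\kappa)\,d\mu\le \Vol(\Hn/G)^{\frac kn}\,\Vol(M_0/G)^{\frac{n-k}n},
\]
with equality exactly when $M_0=\Hn(r)$ for some $r>0$.
\end{corollary}

Section \ref{sec:gauss} reduces the flow to a scalar equation, and Section \ref{sec:evolution} proves the inequality for Killing fields. The estimates and long-time existence are in Section \ref{sec:estimates}. Section \ref{sec:convergence} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:application} deduces the corollary.

\section{Gauss Map Parameterization}\label{sec:gauss}

Let $\bg$, $\bnabla$, $\bDelta$ be the metric, connection and Laplacian of $\Hn$. For a function $w$ on an open subset of $\Hn$, set
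\[
X_w(z)=wz-\bnabla w,\qquad \tau[w]=w\bg-\bnabla^2w .
\]
We identify bilinear forms with endomorphisms by means of $\bg$. The Gauss formula $D_\xi V=\bnabla_\xi V+\ip\xi Vz$ gives $dX_w=\tau[w]$. The homogeneous extension $W(\rho z)=\rho w(z)$, $\rho>0$, has differential $DW(\rho z)=-\ip{X_w(z)}{\cdot}$. Therefore
\begin{equation}\label{eq:hessian}
D^2W(\rho z)(\eta,\eta)=-\rho^{-1}\tau[w](z)(\eta^\top,\eta^\top),\qquad \eta\in\R^{n,1},
\end{equation}
where $\eta^\top$ is the component of $\eta$ in $T_z\Hn$. In particular, linear functions $\ell$ satisfy $\bnabla^2\ell=\ell\bg$.

Let $X:M\to\R^{n,1}$ be strictly convex and standard cocompact. Its Gauss map $\nu$ is an equivariant local diffeomorphism, and $\nu^*\bg$ is complete because $M/G$ is compact. So $\nu$ is a covering of $\Hn$, hence a diffeomorphism, and $N=\Hn/G$ is a closed manifold. The \emph{support function} $w(z)=-\ip{X(\nu^{-1}(z))}{z}$ descends to $N$. Since $dw=-\ip{X\circ\nu^{-1}}{\cdot}$, we have $X\circ\nu^{-1}=X_w$. Thus the eigenvalues of $\tau[w]$ are the principal radii $1/\kappa_i$.

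Conversely, if $w\in C^\infty(N)$ and $\tau[w]>0$, then $X_w$ is an equivariant, strictly convex spacelike immersion with normal $z$. It is an entire graph, since its metric is complete and the projection to $\R^n$ does not decrease lengths.

For a positive definite matrix $B$, define
\[
F_*(B)=s_k(B^{-1})^{-1/k}=\Big(\frac{s_n}{s_{n-k}}(B)\Big)^{1/k}.
\]
This function is homogeneous of degree one. Its derivative $\dot F_*$ is positive definite, and is diagonal at diagonal matrices. Also $F_*(I)=1$ and $\dot F_*(I)=I/n$. As the geometric mean of the concave functions $s_j/s_{j-1}$, $n-k<j\le n$, it is concave (see \cite{ML}, and \cite{Dav} for the passage to matrices). Concavity and Euler's identity give
\begin{equation}\label{eq:concave}
F_*(B)\le \dot F_*^{ij}(B_0)B_{ij}\quad\text{for }B,B_0>0,\quad\text{with equality if }B=B_0.
\end{equation}

Now consider an equivariant family $X(\cdot,t)$ of strictly convex hypersurfaces. From here on, $u(\cdot,t)$ is the support function of the \emph{rescaled} hypersurface $\tilde M_t$, and we abbreviate $\tau=\tau[u]$, $F_*=F_*(\tau)$. Differentiating $e^tX(p,t)=X_{u(\cdot,t)}(\nu(p,t))$, we get
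\[
e^t\partial_tX=(u_t-u)\nu-\bnabla(u_t-u)+\tau\,\partial_t\nu .
\]
The flow \eqref{eq:ICF} says that this vector equals $-F_*\nu$. Taking normal and tangential parts, we see that \eqref{eq:ICF} is equivalent to the pair of equations
\begin{align}
u_t&=u-F_*(\tau[u]),\label{eq:flow}\\
\partial_t\nu&=-(\tau^{-1}\bnabla F_*)(\nu,t).\label{eq:ode}
\end{align}
Once $u$ is known, \eqref{eq:ode} is an ordinary differential equation whose vector field descends to the closed manifold $N$. It determines equivariant diffeomorphisms $\nu(\cdot,t):M\to\Hn$ for as long as $u$ is smooth and $\tau>0$.

It therefore suffices to study \eqref{eq:flow}. This equation is parabolic, and its right side is convex in $\bnabla^2u$. Short-time existence, the Evans--Krylov theorem and the Schauder estimates (see \cite{Kry,Lie}) give the following standard statement.

\begin{proposition}\label{prop:standard}
Let $u_0\in C^\infty(N)$ with $\tau[u_0]>0$. Then \eqref{eq:flow} has a unique smooth solution with $\tau>0$ and $u(\cdot,0)=u_0$ on a maximal interval $[0,T)$. If $|u|+|\bnabla u|\le C$ and $C^{-1}\bg\le\tau\le C\bg$ on $N\times[0,T)$ for some constant $C$, then $T=\infty$ and each derivative of $u$ is bounded on $N\times[0,\infty)$.
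\end{proposition}

We fix this solution, with $u_0$ the support function of $M_0$.

\section{Evolution Equations}\label{sec:evolution}

In an orthonormal frame, put $a^{ij}=\dot F_*^{ij}(\tau)$ and $Z=\sum_i a^{ii}-1$. The linearization of \eqref{eq:flow} at $u$ is
\[
\LL w=w_t-w+a^{ij}\tau[w]_{ij}=w_t-a^{ij}\bnabla_i\bnabla_jw+Zw .
\]
Euler's identity gives $\LL u=0$, and differentiating \eqref{eq:flow} in $t$ gives $\LL u_t=0$. Since $F_*=u-u_t$, we have
\begin{equation}\label{eq:kernel}
\LL u=\LL F_*=0 .
\end{equation}

A Killing field of $\Hn$ has the form $K(z)=Az$, where $A$ is linear and $\ip{A\xi}{\eta}=-\ip{\xi}{A\eta}$. The next lemma is pointwise, so $K$ need not be $G$-invariant.

\begin{lemma}\label{lem:killing}
Every Killing field $K$ satisfies $\LL\big(\tau(K,K)\big)\le0$ on $\Hn\times[0,T)$.
\end{lemma}

\begin{proof}
For $z$ in a bounded open subset of $\Hn$ and $|\eps|$ small, write
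\[
z+\eps Az=\rho y,\qquad y\in\Hn,\quad \rho=\sqrt{1-\eps^2|K(z)|^2}.
\]
Let $U(\cdot,t)$ be the homogeneous extension of $u(\cdot,t)$, and set
\[
u^\eps(z,t)=U(z+\eps Az,t)=\rho\,u(y,t).
\]
We claim that $\LL u^\eps\ge0$.

For $\xi\in T_z\Hn$, let $P\xi$ be the component of $\xi+\eps A\xi$ in $T_y\Hn$. The homogeneous extension of $u^\eps$ is $U\circ(I+\eps A)$, so \eqref{eq:hessian} gives
\[
\tau[u^\eps](z)(\xi,\xi)=\rho^{-1}\tau(y)(P\xi,P\xi).
\]
Removing a timelike component increases the Lorentzian square of a vector. Also $\ip{A\xi}{A\xi}\ge-\ip{A\xi}z^2=-\ip{\xi}{K}^2$. Hence
\[
|P\xi|^2\ge\ip{\xi+\eps A\xi}{\xi+\eps A\xi}=|\xi|^2+\eps^2\ip{A\xi}{A\xi}\ge\rho^2|\xi|^2 .
\]
By the min-max principle, each eigenvalue of $\tau[u^\eps](z)$ is at least $\rho$ times the corresponding eigenvalue of $\tau(y)$. From \eqref{eq:concave} and the monotonicity of $F_*$ we obtain
\[
\LL u^\eps\ge u^\eps_t-u^\eps+F_*(\tau[u^\eps])\ge\rho\,\big(u_t-u+F_*(\tau)\big)(y,t)=0,
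\]
as claimed.

Since $\LL u^0=0$, the function $\eps\mapsto\LL u^\eps(z,t)$ has a minimum at $\eps=0$. The coefficients of $\LL$ do not depend on $\eps$, so $\LL(\partial_\eps^2u^\eps|_{\eps=0})\ge0$. Finally, $\partial_\eps^2u^\eps|_{\eps=0}=D^2U(Az,Az)=-\tau(K,K)$ by \eqref{eq:hessian}.
\end{proof}

\section{A Priori Estimates and Long-time Existence}\label{sec:estimates}

Below, $c$ and $C$ denote positive constants depending only on $n$, $k$ and $M_0$.

\subsection{Estimates on Support Function, Speed and Gradient}

\begin{proposition}\label{prop:basic}
On $[0,T)$ the following hold.
\begin{enumerate}
\item $\max_Nu$ is nonincreasing, and $\min_Nu$ is positive and nondecreasing.
\item $cu\le F_*\le Cu$.
\item $|\bnabla u|\le u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At a spatial maximum of $u$ we have $\tau\ge u\bg$, so $u_t\le0$. At a spatial minimum we have $0<\tau\le u\bg$, so $u>0$ and $u_t\ge0$.

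(2) Choose $c$ and $C$ so that the inequalities hold at $t=0$. They persist by \eqref{eq:kernel} and the maximum principle.

(3) The gradient of $|\bnabla u|^2-u^2$ is $-2\tau\bnabla u$. At a spatial maximum of this function we thus have $\bnabla u=0$, so the maximum is negative.
\end{proof}

\subsection{Estimates on Principal Curvatures}

Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $\tau$.

\begin{lemma}\label{lem:curvature}
We have $c\le\lambda_n\le\lambda_1\le C$ on $N\times[0,T)$.
\end{lemma}

\begin{proof}
Put $\alpha=6n+1$. Given $T'<T$, let $\Lambda$ be the maximum of $u^\alpha\lambda_1$ on $\Hn\times[0,T']$. By cocompactness it is attained at some $(z_0,t_0)$. If $t_0=0$, then $\Lambda\le C$. So assume $t_0>0$.

Choose an orthonormal basis $e_1,\dots,e_n$ of $T_{z_0}\Hn$ with $\tau e_i=\lambda_ie_i$. Then $(a^{ij})$ is diagonal at $(z_0,t_0)$, with entries $a_i>0$. Define the constant vectors
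\[
b=\frac{\bnabla u}{u}(z_0,t_0),\qquad q=\alpha(b-b_1e_1),\qquad Y=z_0-q,
\]
and note that $|b|\le1$. We use the Killing field
\[
K(z)=\ip z{e_1}Y-\ip zYe_1,\qquad \psi:=|K|^2=\ip zY^2+(|q|^2-1)\ip z{e_1}^2 .
\]
Since $\bnabla^2\ell=\ell\bg$ for linear $\ell$, at $z_0$ we have
\[
K=e_1,\qquad \psi=1,\qquad \psi_i=2q_i,\qquad \psi_{11}=2|q|^2,\qquad \psi_{ii}=2+2q_i^2\quad(i\ge2).
\]

The function $\Lambda\psi u^{-\alpha}-\tau(K,K)$ is nonnegative for $t\le t_0$ and vanishes at $(z_0,t_0)$. At this point, therefore, $\Lambda\LL(\psi u^{-\alpha})\le\LL(\tau(K,K))\le0$ by Lemma \ref{lem:killing}. Expanding with the help of $\LL u=0$, we find
\[
0\ge u^\alpha\LL(\psi u^{-\alpha})=(\alpha+1)Z-\sum_ia_i\big[\alpha(\alpha+1)b_i^2-2\alpha b_i\psi_i+\psi_{ii}\big].
\]
For $i\ge2$ the bracket equals $2-\alpha(\alpha-1)b_i^2\le2$. For $i=1$ it equals $\alpha(\alpha+1)b_1^2+2|q|^2\le2\alpha^2|b|^2\le2\alpha^2$. As $\sum_ia_i=Z+1$ and $\alpha-1=6n$, it follows that
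\begin{equation}\label{eq:Z}
6nZ\le2+2\alpha^2a_1 .
\end{equation}
On the other hand, \eqref{eq:concave} with $B_0=\tau$ and $B=\operatorname{diag}(2,1,\dots,1)$ gives
\[
Z+1+a_1\ge F_*(B)=\Big(1-\frac k{2n}\Big)^{-1/k}\ge1+\frac1{2n}.
\]
Inserting this in \eqref{eq:Z}, we get $1\le(2\alpha^2+6n)a_1\le3\alpha^2a_1$. But $a_1\lambda_1\le\sum_ia_i\lambda_i=F_*$, and so
\[
\lambda_1\le3\alpha^2F_*\quad\text{at }(z_0,t_0).
\]
By Proposition \ref{prop:basic}, $\Lambda\le C$ independently of $T'$, and hence $\lambda_1\le C$ everywhere.

For the lower bound, keep one term of $\sigma_k(\tau^{-1})$ that contains $\lambda_n^{-1}$. This gives $\binom nkF_*^{-k}\ge\lambda_n^{-1}\lambda_1^{1-k}$. Since $F_*\ge c$, we conclude that $\lambda_n\ge c$.
\end{proof}

\subsection{Long-time Existence}

\begin{proposition}\label{prop:long}
We have $T=\infty$, and each derivative of $u$ is bounded uniformly in time. The flow \eqref{eq:ICF} has a unique solution starting from $M_0$. It exists for all $t\ge0$ and stays strictly convex and standard cocompact.
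\end{proposition}

\begin{proof}
Proposition \ref{prop:basic} and Lemma \ref{lem:curvature} verify the hypotheses of Proposition \ref{prop:standard}. Solving \eqref{eq:ode} then gives a strictly convex solution $X$ for all time. Let $X'$ be another solution with the same initial data. The set of $t$ such that $X'=X$ on $[0,t]$ is closed. It is also open: since $M/G$ is compact, $X'$ stays strictly convex a little beyond such a $t$, and there it is determined by \eqref{eq:flow} and \eqref{eq:ode}. Hence $X'=X$.
\end{proof}

\section{Convergence}\label{sec:convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Existence and uniqueness are contained in Proposition \ref{prop:long}. By \eqref{eq:concave} with $B_0=I$, we have $F_*\le\frac1n\operatorname{tr}\tau=u-\frac1n\bDelta u$. In other words,
\begin{equation}\label{eq:heat}
u_t\ge\tfrac1n\bDelta u .
\end{equation}
Let $u_+=\max_Nu_0$. Multiplying by $u_+-u\ge0$ and integrating by parts, we obtain
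\[
\frac d{dt}\int_N(u_+-u)^2\le-\frac2n\int_N|\bnabla u|^2 .
\]
So $\int_0^\infty\!\int_N|\bnabla u|^2<\infty$, and $\int_N|\bnabla u(\cdot,t_j)|^2\to0$ for some $t_j\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(\cdot,t_j)$ converges in $C^1$ to a constant $r_\infty\ge\min_Nu_0>0$. Since $\max_Nu$ and $\min_Nu$ are monotone, $u(\cdot,t)\to r_\infty$ uniformly as $t\to\infty$. All derivatives of $u$ are bounded, so the convergence holds in $C^\infty(N)$. The limit is the support function of $\Hn(r_\infty)$.

Under \eqref{eq:ICF} the induced metric satisfies $\partial_tg_{ij}=-2F^{-1}\ip{\partial_i\nu}{\partial_jX}$. The volume element $d\tilde\mu=e^{nt}d\mu$ of $\tilde M_t$ therefore satisfies
\[
\partial_t\,d\tilde\mu=n\Big(1-\frac{s_1(\kappa)}{s_k(\kappa)^{1/k}}\Big)d\tilde\mu .
\]
The right side is nonpositive by Maclaurin's inequality, and vanishes if $k=1$. Since $\Vol(\tilde M_t/G)=\int_N\det\tau\to\Vol(\Hn(r_\infty)/G)$, this proves \eqref{eq:volume}, with equality for $k=1$.
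\end{proof}

\begin{remark}\label{rem:rate}
A rate follows at little cost. Taylor expansion of $F_*$ at $u\bg$ gives $u_t=\frac1n\bDelta u+O(|\bnabla^2u|^2)$. On the closed manifold $N$ we have $\int_N(|\bnabla u|^2+|\bnabla^2u|^2)\le C\int_N(\bDelta u)^2$. Since $\bnabla^2u\to0$ uniformly, for large $t$
\[
\frac d{dt}\int_N|\bnabla u|^2=-2\int_Nu_t\bDelta u\le-\frac1n\int_N(\bDelta u)^2\le-c\int_N|\bnabla u|^2 .
\]
By interpolation, $\bnabla u$ decays exponentially in every $C^l$ norm. So does $u-r_\infty$, because $\min_Nu\le r_\infty\le\max_Nu$, and so does the vector field in \eqref{eq:ode}. Thus $\nu(\cdot,t)$ converges smoothly to an equivariant diffeomorphism $\nu_\infty$, and $e^tX(\cdot,t)\to r_\infty\nu_\infty$ smoothly on compact subsets of $M$.
\end{remark}

\section{Application to Geometric Inequalities}\label{sec:application}

The monotonicity argument of this section is that of \cite[Section 8]{LWY}.

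\begin{proof}[\textbf{Proof of Corollary \ref{cor:quermass}}]
Let $\tilde\kappa$ be the principal curvatures of $\tilde M_t$, and set
\[
V(t)=\int_{\tilde M_t/G}s_k(\tilde\kappa)\,d\tilde\mu=\int_Ns_{n-k}(\tau).
\]
By \eqref{eq:flow}, $\partial_t\tau=\tau-F_*\bg+\bnabla^2F_*$. Since $\tau$ is a Codazzi tensor, $\dot s_{n-k}^{ij}(\tau)$ is divergence free \cite{Rei}, and its trace is $(n-k)s_{n-k-1}(\tau)$. Hence
\[
\frac{V'(t)}{n-k}=\int_N\big(s_{n-k}(\tau)-F_*s_{n-k-1}(\tau)\big)=\int_{\tilde M_t/G}\Big(s_k-\frac{s_{k+1}}{s_k^{1/k}}\Big)(\tilde\kappa)\,d\tilde\mu\ge0
\]
by Maclaurin's inequality. Thus $V(0)\le r_\infty^{n-k}\Vol(N)$, while $r_\infty^n\Vol(N)\le\Vol(M_0/G)$ by \eqref{eq:volume}. These two bounds give the inequality.

Equality forces $V'(0)=0$, so $M_0$ is totally umbilic. As $n\ge2$, this means that $\tau[u_0]=r\bg$ for a constant $r$. Evaluating at the extrema of $u_0$ gives $\max_Nu_0\le r\le\min_Nu_0$, so $M_0=\Hn(r)$. Conversely, $\Hn(r)$ gives equality.
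\end{proof}

\end{document}
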